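\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\q}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{Inhomogeneous Jarn\'ik--Schmidt theorem without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jarn\'ik--Schmidt theorem shows that the null set left over by the divergence part of the Khintchine--Groshev theorem can have full Hausdorff dimension. We study this set for non-monotonic approximating functions and arbitrary moving targets. For $m$ linear forms in $n\geq2$ variables, suppose that each dyadic scale contributes at most a small number $\lambda$ to the Khintchine--Groshev series, with a divisor weight if $n=2$. We determine the dimension up to an error $O(\lambda^2\log(1/\lambda))$. It follows that linear forms are badly approximable by primes, or by perfect powers, at the optimal rate on a set of full dimension. It also follows that $\liminf N\|\alpha N^3+\beta N^2\|>0$ on a set of dimension two. For $n=1$ we prove a weaker statement, which replaces $\log N$ by $(\log N)^{1/2}$ in Moshchevitin's theorem on $\|\alpha N^2\|$.
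\end{abstract}

\maketitle

\section{Introduction}
By Khintchine's theorem, the real numbers $x$ with
$$\liminf_{q\to\infty}q\|qx\|>0$$
form a null set. Jarn\'ik \cite{Jar28} proved that this set has Hausdorff dimension one, and Schmidt \cite{Sch69} obtained the corresponding result for systems of linear forms. In the measure theory, monotonicity of the approximating function is now known to be unnecessary except for one form in one variable. In this paper we remove it from the dimension theory of the exceptional set.

\subsection{Inhomogeneous Jarn\'ik--Schmidt theorem}
Let $n,m\in\N$, and let $\T$ be the torus of $n\times m$ matrices with entries in $\R/\Z$. We write $|\cdot|$ for both the maximum norm and Lebesgue measure, $\|\cdot\|$ for the distance to $\Z^m$, and $\dim$ for Hausdorff dimension. Given $\psi:\N\to[0,\frac12)$ and \emph{moving targets} $\y_\q\in\R^m$, indexed by row vectors $\q\in\Z^n\setminus\{\mathbf0\}$, put
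$$A_\q=\{\x\in\T:\|\q\x-\y_\q\|<\psi(|\q|)\},\qquad
\mathscr B^\y_{n,m}(\psi)=\T\setminus\limsup_{|\q|\to\infty}A_\q .$$
Suppose that the target is constant and $nm\geq2$. Then $\mathscr B^\y_{n,m}(\psi)$ is null whenever $\sum q^{n-1}\psi(q)^m=\infty$, whether or not $\psi$ is monotonic. The homogeneous case was completed by Beresnevich and Velani \cite{BV10}. The inhomogeneous case is due to Allen and Ram\'irez \cite{AR23} for $nm\geq3$, to Kim \cite{Kim24} for $(n,m)=(2,1)$, and to Allen, Hauke-Treuer and Ram\'irez \cite{AHR26} for $(n,m)=(1,2)$. The basic result on the size of this null set is the following. Its inhomogeneous case is due to Einsiedler and Tseng \cite{ET11}.

\begin{theorem*}[Inhomogeneous Jarn\'ik--Schmidt]
Let $\y\in\R^m$ be constant and $\psi_c(q)=cq^{-n/m}$. Then $\dim\mathscr B^\y_{n,m}(\psi_c)\to nm$ as $c\to0$.
\end{theorem*}

For $\y=\mathbf0$, the rate of convergence was studied by Kurzweil \cite{Kur51}, Hensley \cite{Hen92}, and Broderick and Kleinbock \cite{BK15}. Simmons \cite{Sim18} found its asymptotics in all dimensions and also treated other regular monotonic functions. These works use continued fractions, the geometry of numbers or flows on the space of lattices. Those tools depend on the solutions being the points of a lattice in a convex body, and this structure is lost for general $\psi$.

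The usual substitute is the method of Peres and Schlag \cite{PS10}, which costs a logarithm. For example, Moshchevitin \cite{Mos09} used it to find $x$ with
\begin{equation}\label{mosh}
\liminf_{N\to\infty}N\log N\,\|xN^2\|>0,
\end{equation}
answering a question of Schmidt \cite{Sch77}. The analogue of Jarn\'ik's theorem would have no factor $\log N$. We show that for $n\geq2$ no such factor is needed.

We say that $\q$ has \emph{level} $\ell(\q)=k$ if $2^{k-1}<|\q|/\psi(|\q|)\leq2^k$. Then $A_\q$ consists of neighbourhoods of parallel affine subspaces, of radius about $2^{-k}$. Define
\begin{equation}\label{Lambda}
M_k=\sum_L\Big|\bigcup_{\q\in L,\ \ell(\q)\leq k}A_\q\Big|,\qquad
\Lambda=\limsup_{k\to\infty}\frac{M_k}{k\log2},
\end{equation}
where $L$ runs over the rational lines through the origin of $\R^n$. For $n\geq3$, counting primitive vectors shows that $M_k$ is comparable to the sum of $q^{n-1}\psi(q)^m$ over $q/\psi(q)\leq2^k$. Thus $\Lambda$ measures the rate of divergence of the Khintchine--Groshev series. Let $\varrho(q)=1$ if $n\geq3$, and $\varrho(q)=\sum_{d\mid q}d^{-1/2}$ if $n=2$.

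\begin{theorem}\label{thm1}
Let $n\geq2$ and $m\geq1$. There is $\lambda_0>0$ with the following property. Let $\psi:\N\to[0,\frac12)$ and $0<\lambda\leq\lambda_0$ satisfy
\begin{equation}\label{small}
\sum_{q:\ 2^{k-1}<q/\psi(q)\leq2^k}\varrho(q)\,q^{n-1}\psi(q)^m\leq\lambda\qquad\text{for all large }k.
\end{equation}
Then, for any moving targets,
$$\dim\mathscr B^\y_{n,m}(\psi)=nm-\Lambda+O\big(\lambda^2\log(1/\lambda)\big).$$
Here $\lambda_0$ and the implied constant depend only on $n$ and $m$. In particular, the dimension is $nm$ if the sums in \eqref{small} tend to zero.
\end{theorem}

We deduce this from a multivariate statement, Theorem \ref{thm5}, which also allows sparse sets of coefficients.

\begin{theorem}\label{thm2}
Let $n\geq2$, and let the targets $\y_\q\in\R^m$ and $y_N\in\R$ be arbitrary.
\begin{enumerate}
\item[(i)] Let $\cS$ be the set of primes, or the set of $a$-th powers of positive integers, and let $\pi_\cS$ be its counting function. The set of $\x\in\T$ with
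$$\liminf_{\q\in\cS^n,\ |\q|\to\infty}\pi_\cS(|\q|)^{n}\,\|\q\x-\y_\q\|^m>0$$
has dimension $nm$.
\item[(ii)] Let $0\leq a_1<\dots<a_n$ be integers. The set of $(x_1,\dots,x_n)\in\R^n$ with
$$\liminf_{N\to\infty}N\,\|x_1N^{a_1}+\dots+x_nN^{a_n}-y_N\|>0$$
has dimension $n$.
\end{enumerate}
Both rates are optimal, in the sense that the set where the lower limit is infinite does not have full dimension.
\end{theorem}

When $a_1\geq2$ and $y_N=0$, we know of no earlier proof that the set in (ii) is non-empty. For $n=1$ we save half of the logarithm.

\begin{theorem}\label{thm3}
For each $m\geq1$ there is $c_m>0$ such that $\dim\mathscr B^\y_{1,m}(\psi)=m$ for any moving targets and any $\psi:\N\to[0,\frac12)$ with
$$\sum_{q:\ 2^{k-1}<q/\psi(q)\leq2^k}\psi(q)^m\leq\frac{c_m}{\sqrt k}\qquad\text{for all large }k.$$
In particular, for any non-constant $P\in\Z[X]$ and any real $y_N$, the set of $x\in\R$ with
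$$\liminf_{N\to\infty}N(\log N)^{1/2}\,\|xP(N)-y_N\|>0$$
has dimension one.
\end{theorem}

Moshchevitin \cite[\S1.5]{Mos12} expected that \eqref{mosh} could be improved, but suggested that it might be optimal once arbitrary targets $y_N$ are allowed. Theorem \ref{thm3} improves it in both settings.

\subsection{Strategy of proofs}
We delete the sets $A_\q$ one level at a time. If they were mutually independent, the set surviving $k$ levels would have measure about $e^{-M_k}$, and Theorem \ref{thm1} would correspond to the dimension formula for random coverings \cite[Chap.~11]{Kah85}. What we know is that $A_\q$ and $A_\rr$ are independent when $\q\nparallel\rr$. The surviving set is exponentially small, so this does not by itself prevent the next level from covering it.

Our main step, Theorem \ref{thm4}, shows that the first moment and the quasi-independence on average of the sets of level $k$ persist on every \emph{thick} set. Roughly, this is a union of cubes of side a large constant times $2^{-k}$, whose density decays very slowly as one passes to larger cubes.

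The proof is an induction on angles. The fluctuation of $\sum\one_{A_\q}$ at scale $2^{j-k}$ comes only from pairs $\q,\rr$ at angle at most $2^{-j}$, because the other pairs cancel by transversality. In turn, the overlaps of pairs at angle about $2^{-j}$ are controlled by the fluctuation at the coarser scale $2^{2j-k}$. Restricting to a thick set costs a small power of $2^j$ at each step, while the scarcity of nearly parallel pairs gains a larger power. The induction starts at the scale of the whole torus, where pairwise independence applies.

Theorem \ref{thm4} shows that each level interacts with only $O(\log(1/\lambda))$ earlier levels. Upper and lower bounds for the surviving measure follow, and these give the dimension (Theorem \ref{thm5}). For $n=1$ there are no angles, and we use a global variance estimate instead.

\subsection*{Remarks}
The smallness of $\lambda$ is necessary. Take $\y=\mathbf0$ and $\psi(q)=2Q_i^{-n/m}$ for $Q_{i-1}<q\leq Q_i$, where $Q_0=0$ and the $Q_i$ increase rapidly. The sums in \eqref{small} are bounded and $\Lambda=0$, but $\mathscr B^{\mathbf0}_{n,m}(\psi)$ is empty by Dirichlet's theorem.

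We do not know whether the weight $\varrho$, which is bounded on average, can be dropped for $n=2$. Nor do we know whether the factor $\sqrt k$ can be dropped from Theorem \ref{thm3}. In particular, we do not decide whether $\liminf N\|xN^2\|$ can be positive.

The induction on the surviving measure comes from \cite{PS10}. Discarding cubes with few surviving descendants is a device of \cite{Mos09} and \cite{BV11}. Sorting pairs by their angle is familiar from work on the Kakeya and restriction problems \cite{Cor77,TVV98}.

\section{Preliminaries}
Theorem \ref{thm2}(ii) requires different scales in the different rows of $\x$. We therefore fix positive integers $\sigma_1,\dots,\sigma_n$, with minimum $\sigma_-$ and maximum $\sigma_+$. In all other applications they equal $1$. We also fix $\alpha\in(0,\frac12]$ and put
$$\varepsilon=\frac{\alpha}{20(\sigma_++2)}.$$
Implied constants, and constants named $C_i$, may depend on $n,m,\alpha$ and the $\sigma_i$.

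\begin{definition}\label{def}
For $t\in\Z$ and a real $n\times m$ matrix $\vv$, let $|\vv|_t=\max_{i,l}2^{\sigma_it}|v_{il}|$. For $t\geq0$, a \emph{cell of generation $t$} is a product of half-open dyadic intervals, of length $2^{-\sigma_it}$ in the entries of row $i$. For $t<0$ the only cell is $\T$. For $\q\in\R^n\setminus\{\mathbf0\}$, let $\q^{(k)}=(2^{-\sigma_ik}q_i)_i$, and let $\angle_k(\q,\rr)$ be the sine of the angle between $\q^{(k)}$ and $\rr^{(k)}$.

Given $\Psi:\Z^n\setminus\{\mathbf0\}\to[0,\frac12)$, define $A_\q$ and $\mathscr B^\y_{n,m}(\Psi)$ as before, with $\Psi(\q)$ in place of $\psi(|\q|)$. We consider only vectors with $\Psi(\q)>0$. The \emph{level} $\ell(\q)$ is the least $k$ with $|\q^{(k)}|\leq\Psi(\q)$, and $M_k,\Lambda$ are given by \eqref{Lambda}. On each line through the origin, list the vectors in order of non-decreasing norm. The position of $\q$ in its list is its \emph{rank} $d(\q)$.
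\end{definition}

Levels are positive, each level is finite, and $d(\q)\leq2\gcd(\q)$. The function $\angle_k$ is a metric on the set of lines, and
\begin{equation}\label{frames}
\angle_{k'}\leq2^{2\sigma_+|k-k'|}\angle_k .
\end{equation}
We use two averaging operators on functions on $\T$. Let $P_tf(\x)$ be the average of $f(\x+\vv)$ over $|\vv|_t\leq\frac12$, so that $P_tf=\int f$ for $t\leq0$. Let $S_tf(\x)$ be the average of $f(\x+\vv)$ over all real matrices $\vv$, with weight $e^{-|\vv|_t}$. These operators commute and preserve integrals. If $g\geq0$ and $I$ is the cell of generation $t$ containing $\x$, then
\begin{equation}\label{smooth}
S_tg(\x+\vv)\leq e^{|\vv|_t}S_tg(\x),\qquad S_tg(\x)\gg\frac1{|I|}\int_Ig .
\end{equation}

For $\q\in\Z^n\setminus\{\mathbf0\}$, a \emph{$\q$-function} is a bounded measurable $f:\T\to\R_{\geq0}$ such that $f(\x+\vv)=f(\x)$ whenever $\q\vv=\mathbf0$. An example is $\one_{A_\q}$, whose integral is $(2\Psi(\q))^m$. The operators $P_t$ preserve the class of $\q$-functions.

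\begin{lemma}[cf.\ \cite{Spr79}, Chap.~1, Lemma 9]\label{indep}
Let $f$ be a $\q$-function and $f'$ an $\rr$-function. If $\q\nparallel\rr$, then $\int ff'=\int f\int f'$.
\end{lemma}
\begin{proof}
We may take $\q$ and $\rr$ primitive. Then $f$ and $f'$ are functions of $\q\x$ and $\rr\x$ modulo $1$. The map $\x\mapsto(\q\x,\rr\x)$ is a surjective homomorphism onto $(\R/\Z)^{2m}$, so it preserves Haar measure.
\end{proof}

The next lemma is a local substitute for independence.

\begin{lemma}\label{transverse}
Let $f,f'$ be as in Lemma \ref{indep}, with $\angle_k(\q,\rr)=\phi>0$. Let $j,J\geq0$, and let $h=S_{k-J}g$ for an integrable $g\geq0$. Let each of $R,R'$ be the identity or one of $P_k,\dots,P_{k-j}$. Then
$$e^{-\eta}\int ff'h\leq\int(Rf)(R'f')h\leq e^{\eta}\int ff'h,\qquad\text{where }\eta\ll2^{\sigma_+j-J}/\phi .$$
\end{lemma}
\begin{proof}
Let $|\vv|_{k-j},|\vv'|_{k-j}\leq\frac12$, so that $|\vv|_k,|\vv'|_k\leq2^{\sigma_+j}$. Consider the equations $\q\z=\q\vv$ and $\rr\z=\rr\vv'$. After row $i$ of each matrix is multiplied by $2^{\sigma_ik}$, they prescribe the components of each column of $\z$ along two unit vectors whose angle has sine $\phi$. Hence there is a solution with $|\z|_k\ll2^{\sigma_+j}/\phi$, and then $|\z|_{k-J}\ll2^{\sigma_+j-J}/\phi$. We have
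$$\int f(\x+\vv)f'(\x+\vv')h(\x)\,d\x=\int f(\x)f'(\x)h(\x-\z)\,d\x .$$
Apply \eqref{smooth} and average over $\vv$ and $\vv'$.
\end{proof}

\begin{lemma}\label{single}
Let $\ell(\q)=k$, and let $f$ be the indicator function of the set $\{\x:\|\q\x-\y_\q\|<2\Psi(\q)\}$. Then $P_{k-j}f\ll2^{-j}+|A_\q|$ for all $j\geq0$.
\end{lemma}
\begin{proof}
By the minimality of $k$, some $i$ satisfies $2^{-\sigma_ik}|q_i|\gg\Psi(\q)$. In the average defining $P_{k-j}$, vary only row $i$ of $\vv$. The coordinates of $\q\vv$ then run independently over intervals of length $\gg2^j\Psi(\q)$. So the average is $\ll(2^{-j}+\Psi(\q))^m$.
\end{proof}

\begin{definition}
A set $E\subseteq\T$ is \emph{$(t,b)$-thick} if it is a union of cells of generation $t$, and
$$|E\cap I|\geq2^{-b-\varepsilon(t-s)}|I|$$
for every $s\leq t$ and every cell $I$ of generation $s$ that meets $E$.
\end{definition}

\begin{lemma}\label{prune}
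Let $E$ be a union of cells of generation $t$, and let $E^{[s]}$ be the union of the cells of generation $s$ that meet $E$. Then $E$ has a $(t,b)$-thick subset $E'$ with
$$|E\setminus E'|\leq2^{-b}\sum_{i\geq0}2^{-\varepsilon i}|E^{[t-i]}| .$$
\end{lemma}
\begin{proof}
As long as some cell $I$, of generation $t-i$ say, violates the thickness condition, delete its intersection with the current set. This removes measure less than $2^{-b-\varepsilon i}|I|$. No cell is used twice, and the process terminates.
\end{proof}

We pass from measure to dimension by a standard device, which treats a covering as an extra family of sets to be avoided.

\begin{lemma}\label{dimension}
Let $B\subseteq\T$, let $b\geq0$ be an integer and let $\gamma,\delta>0$. Suppose that, whenever $Z_k$ $(k\geq1)$ is a union of cells of generation $k+b$ with $|Z_k|\leq\delta e^{-\gamma k}$, the interiors of the $Z_k$ fail to cover $B$. Then $\dim B\geq nm-\gamma/(\sigma_-\log2)$.
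\end{lemma}
\begin{proof}
Call the right-hand side $s$. We may assume $s>0$. If $\dim B<s$, we can cover $B$ by open balls whose radii $\rho$ have $\sum\rho^s$ as small as we like. Let $Z_k$ be the union of the cells of generation $k+b$ that meet a ball with $2^{-\sigma_-(k+1)}<\rho\leq2^{-\sigma_-k}$. Each such ball contributes $\ll\rho^{nm}\leq\rho^se^{-\gamma k}$ to $|Z_k|$. This contradicts the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
Throughout this section $n\geq2$.

\subsection{Quasi-independence on thick sets}
Let $k,b\in\N$. Let $\cQ$ be a finite set of pairwise non-parallel vectors in $\Z^n\setminus\{\mathbf0\}$. For each $\q\in\cQ$, let $f_\q$ be a $\q$-function with integral $w_\q$. We call $(f_\q)$ a \emph{$(k,b)$-system} if, for all $\q\in\cQ$,
\begin{align}
\sum_{\rr\in\cQ,\ \angle_k(\q,\rr)\leq\phi}w_\rr&\leq2^b\phi^\alpha&&(2^{-k}\leq\phi\leq1),\label{S1}\\
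P_{k-j}f_\q&\leq2^{b-\alpha j}&&(1\leq j\leq k).\label{S2}
\end{align}
Its \emph{mass} is $W=\sum w_\q$, which is at most $2^b$.

\begin{theorem}\label{thm4}
There is $C_0\in\N$ with the following property. If $(f_\q)$ is a $(k,b)$-system of mass $W$, and $E$ is $(t,b)$-thick with $t\leq k-C_0b$, then
\begin{align}
\Big|\sum_\q\int_Ef_\q-W|E|\Big|&\leq2^{-b}|E|,\label{first}\\
\sum_{\q\neq\rr}\int_Ef_\q f_\rr&\ll(W^2+2^{-b})|E|.\label{second}
\end{align}
\end{theorem}
\begin{proof}
We may assume that $E$ is non-empty. If $t\leq0$, then $E=\T$ and Lemma \ref{indep} applies. So let $t>0$, whence $k>C_0b$. We will take a large integer $C_1$ and put $C_0=(\sigma_++1)C_1$. The implied constants below do not depend on $C_1$.

By thickness and \eqref{smooth}, there is a constant $K\ll1$ such that $g_E=\one_E/|E|$ belongs to the class
$$\cG=\Big\{g\geq0:\ \int g\leq1,\quad g\leq K2^{b+\varepsilon J}S_{k-J}g\ \text{ for all integers }J\geq0\Big\}.$$
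Since the operators $S_s$ commute, each of them maps $\cG$ into itself. For $f\geq0$ put $\cN(f)=\sup_{g\in\cG}\int fg$.

Write $f_{\q,0}=f_\q$, and $f_{\q,j}=P_{k-j}f_\q$ for $j\geq1$. Then $f_{\q,k}=w_\q$, and $f_{\q,j}\ll f_{\q,j+1}$ for $j\geq1$. For $\omega\subseteq\cQ$ put
$$F_{\omega,j}=\sum_{\q\in\omega}f_{\q,j},\qquad w(\omega)=\sum_{\q\in\omega}w_\q .$$
Let $\Omega_0=\{\cQ\}$. For $1\leq i\leq k$, choose a maximal $2^{-i}$-separated subset of $(\cQ,\angle_k)$, and let $\Omega_i$ consist of the closed balls of radius $2^{1-i}$ about its points. Each $\q$ lies in $O(1)$ members of $\Omega_i$, and any two vectors at distance at most $2^{-i}$ lie in a common member. By \eqref{S1},
\begin{equation}\label{caps}
\sum_{\omega\in\Omega_i}w(\omega)^2\ll2^{2b-\alpha i}.
\end{equation}
Define
\begin{align*}
U_j&=\max_{0\leq l\leq j+1}\cN\Big(\sum_{0<\angle_k(\q,\rr)\leq2^{-j}}f_{\q,l}f_{\rr,l}\Big),\\
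V_j&=\max_{0\leq i\leq k}\cN\Big(\sum_{\omega\in\Omega_i}\big(F_{\omega,j}-w(\omega)\big)^2\Big)^{1/2}.
\end{align*}
In Steps 1 and 2 we prove, by downward induction on $j$, that
\begin{equation}\label{claim}
U_j\leq2^{-\alpha j/2}\quad\text{and}\quad V_j\leq2^{-\alpha j/6}\qquad(C_1b\leq j\leq k).
\end{equation}
So fix $j$ in this range and assume \eqref{claim} for all larger indices up to $k$.

\textit{Step 1. Nearly parallel pairs:} Suppose first that $j\geq k/2$. By \eqref{smooth} we have $S_0g\ll\int g$, so every $g\in\cG$ satisfies $g\ll2^{b+\varepsilon k}$. Lemma \ref{indep} and \eqref{S1} give $U_j\ll2^{3b+2\varepsilon j-\alpha j}$. This implies the required bound when $C_1$ is large.

Now let $j<k/2$. The pairs with $\angle_k\leq2^{-j-1}$ contribute at most $U_{j+1}$ to $U_j$. For the remaining pairs take $J=(2\sigma_++1)j$, so that $\varepsilon J\leq\alpha j/10$. Bound a given $g\in\cG$ by $K2^{b+\varepsilon J}h$, where $h=S_{k-J}g\in\cG$. As $l\leq j+1\leq2j$, Lemma \ref{transverse} applies with $\eta\ll1$ and gives
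$$\int f_{\q,l}f_{\rr,l}\,h\ll\int f_{\q,2j}f_{\rr,2j}\,h .$$
By \eqref{caps} and the induction hypothesis, these pairs contribute
$$\ll2^{b+\alpha j/10}\,\cN\Big(\sum_{\omega\in\Omega_j}F_{\omega,2j}^2\Big)
\ll2^{b+\alpha j/10}\big(2^{2b-\alpha j}+V_{2j}^2\big)\ll2^{3b-17\alpha j/30}.$$
Since $17/30>1/2$ and $j\geq C_1b$, the contribution is at most $(1-2^{-\alpha/2})2^{-\alpha j/2}$ for large $C_1$. Hence $U_j\leq2^{-\alpha j/2}$.

\textit{Step 2. Fluctuations:} We have $V_k=0$, so let $j<k$. Put $\Delta_\q=f_{\q,j}-f_{\q,j+1}$, and note that $|\Delta_\q|\ll f_{\q,j+1}$. Take $J=(\sigma_++2)j$, so that $\varepsilon J=\alpha j/20$. For $g\in\cG$, $h=S_{k-J}g$ and any $i$,
\begin{equation}\label{increment}
\int\sum_{\omega\in\Omega_i}\Big(\sum_{\q\in\omega}\Delta_\q\Big)^2g\ll2^{b+\alpha j/20}\sum_{\q,\rr\in\cQ}\Big|\int\Delta_\q\Delta_\rr h\Big| .
\end{equation}
By the induction hypothesis, $\cN(F_{\cQ,j+1}^2)^{1/2}\leq W+1\ll2^b$. So by \eqref{S2}, the terms with $\q=\rr$ contribute $\ll2^{2b-\alpha j}$ to the last sum. The terms with $0<\angle_k\leq2^{-j}$ contribute $\ll U_j\leq2^{-\alpha j/2}$.

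If $\angle_k(\q,\rr)>2^{-j}$, expand $\int\Delta_\q\Delta_\rr h$ into four integrals, two with each sign. By Lemma \ref{transverse} they agree up to a factor $1+O(2^{-j})$. Therefore
$$\Big|\int\Delta_\q\Delta_\rr h\Big|\ll2^{-j}\int f_{\q,j+1}f_{\rr,j+1}\,h,$$
and these terms contribute $\ll2^{2b-j}$. Altogether, \eqref{increment} is $\ll2^{3b-9\alpha j/20}$. Minkowski's inequality gives
$$V_j\leq V_{j+1}+O\big(2^{3b/2-9\alpha j/40}\big).$$
Since $9/40>1/6$, this proves \eqref{claim} for large $C_1$.

\textit{Step 3. Conclusion:} Take $j=C_1b$, so that $k-t\geq(\sigma_++1)j$. Let $h=S_tg_E\in\cG$, and note that $g_E\ll h$. Applying Lemma \ref{transverse} to the pairs with $\angle_k>2^{-j}$, we get
$$\sum_{\q\neq\rr}\int f_\q f_\rr h\ll U_j+\cN(F_{\cQ,j}^2)\ll W^2+2^{-\alpha j/3}.$$
This gives \eqref{second}.

For \eqref{first}, let $Y=\{\vv:|\vv|_{k-j}\leq\frac12\}$, $E^+=E+Y$ and $E^-=\{\x:\x+Y\subseteq E\}$. Then $P_{k-j}\one_{E^-}\leq\one_E\leq P_{k-j}\one_{E^+}$. As $P_{k-j}$ is self-adjoint,
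$$\int_{E^-}F_{\cQ,j}\leq\sum_\q\int_Ef_\q\leq\int_{E^+}F_{\cQ,j}.$$
Since $E$ is a union of cells of generation $t\leq k-2j$, we have $|E^+\setminus E^-|\ll2^{-j}|E|$ and $\one_{E^\pm}\ll|E|h$. Both outer integrals therefore equal
$$W|E|+O\big((V_j+2^{-j}W)|E|\big).$$
The error is at most $2^{-b}|E|$ when $C_1$ is large.
\end{proof}

\subsection{Quasi-independence gives the dimension}
We now show that, on a logarithmic scale, the unions of the sets $A_\q$ along different lines behave almost like mutually independent events. We work in the setting of Definition \ref{def}.

\begin{theorem}\label{thm5}
Let $\lambda>0$ be sufficiently small in terms of $n,m,\alpha$ and the $\sigma_i$, and put $\xi=\lambda^2\log(1/\lambda)$. Suppose that for all large $k$,
\begin{align}
\sum_{\ell(\q)=k}d(\q)^\alpha|A_\q|&\leq\lambda,\label{H1}\\
\sum_{\ell(\q)=k,\ \angle_k(\q,\uu)\leq\phi}|A_\q|&\leq\phi^\alpha\qquad(\uu\in\R^n\setminus\{\mathbf0\},\ \phi\geq2^{-k}).\label{H2}
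\end{align}
Then
$$nm-\frac{\Lambda}{\sigma_-}-O(\xi)\leq\dim\mathscr B^\y_{n,m}(\Psi)\leq nm-\frac{\Lambda}{\sigma_+}+O(\xi).$$
If \eqref{H1} and \eqref{H2} hold for all $k\geq1$, then the set $B_k=\T\setminus\bigcup_{\ell(\q)\leq k}A_\q$ satisfies
$$|B_k|=\exp\big(-M_k+O(k\xi)\big).$$
\end{theorem}
\begin{proof}
Discarding finitely many levels does not change $\Lambda$ and does not increase ranks. Moreover, $\mathscr B^\y_{n,m}(\Psi)$ is the countable union of the sets $\bigcap_kB_k$ obtained in this way. So we may assume \eqref{H1} and \eqref{H2} for all $k$, and prove the dimension bounds for $B=\bigcap_kB_k$.

Enumerate the vectors in order of non-decreasing level. Let $\tilde A_\q$ be the part of $A_\q$ lying in no earlier $A_\rr$ with $\rr\parallel\q$. Then
$$\mu_k:=M_k-M_{k-1}=\sum_{\ell(\q)=k}|\tilde A_\q|\leq\lambda .$$
Put $b=\lceil2\log_2(1/\lambda)\rceil$ and $\theta=C_2\lambda^2b$. The constant $C_2$ will be large, the implied constants in the two inductions below do not depend on it, and $\lambda$ is so small that $\theta\leq\lambda$.

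Define $A_\q^\pm$ like $A_\q$, but with radius $(1\pm n2^{-b})\Psi(\q)$. Then $|A_\q^+\setminus A_\q^-|\ll\lambda^2|A_\q|$. Let $\ell(\q)=k$. A cell of generation $k+b$ that meets $A_\q$ lies in $A_\q^+$, and one that meets $A_\q^-$ lies in $A_\q$. By \eqref{H2} we have $|A_\q|\leq2^{-\alpha k}$, so Lemma \ref{single} gives
\begin{equation}\label{flat}
P_{k-j}\one_{A_\q^+}\ll2^{-\alpha j}\qquad(j\leq k),
\end{equation}
the case $j<0$ being trivial.

\textit{Step 1. Lower bounds:} Let $u_k=\prod_{j=1}^k(1-\mu_j-\theta)$. Suppose we are given unions $Z_k$ of cells of generation $k+b$, with $|Z_k|\leq\lambda^2u_{k-1}$. Set $E_k=\T$ for $k\leq0$. For $k\geq1$, delete from $E_{k-1}$ the set $Z_k$ and every cell of generation $k+b$ that meets some $A_\q$ of level $k$. Then apply Lemma \ref{prune} to obtain a $(k+b,b)$-thick set $E_k\subseteq B_k$. We claim that
\begin{equation}\label{lower}
|E_k|\geq(1-\mu_k-\theta)|E_{k-1}| .
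\end{equation}

Assume this for all smaller indices. Then $|E_{k-1}|\geq u_{k-1}$, and
\begin{equation}\label{past}
|E_{k-i}|\leq e^{3\lambda i}|E_{k-1}|\qquad(i\geq1).
\end{equation}
Deleting $Z_k$ costs at most $\lambda^2|E_{k-1}|$. For $i\geq1$, every cell of generation $k+b-i$ that meets $E_{k-1}$ lies in $E_{k-i}$. So by \eqref{past}, the use of Lemma \ref{prune} costs $O(\lambda^2)|E_{k-1}|$.

It remains to bound the cost of the sets $A_\q$ of level $k$. Let $f_\q$ be the indicator function of $\tilde A_\q\cup(A_\q^+\setminus A_\q)$. Since $E_{k-1}$ avoids all lower levels, $\sum_{\ell(\q)=k}f_\q\geq1$ on the part of $E_{k-1}$ deleted on their account. For $d\in\N$ put $b_d=b+\lceil2\log_2d\rceil$. By \eqref{H2} and \eqref{flat}, the $f_\q$ of level $k$ and rank $d$ form a $(k,b_d)$-system. The masses $W_d$ of these systems satisfy
$$\sum_dW_d\leq\mu_k+O(\lambda^3),\qquad\sum_dd^\alpha W_d\leq2\lambda .$$
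Apply \eqref{first} to the $d$-th system and the set $E_{k-i}\supseteq E_{k-1}$, where $i=b+C_0b_d$. For small $\lambda$ we have $e^{3\lambda i}=e^{O(\lambda b)}d^{O(\lambda)}=1+O(\lambda b\,d^\alpha)$. So by \eqref{past} the cost is at most
$$\sum_d\big(W_d+\lambda^2d^{-2}\big)\big(1+O(\lambda b\,d^\alpha)\big)|E_{k-1}|\leq\big(\mu_k+O(\lambda^2b)\big)|E_{k-1}| .$$
This proves \eqref{lower} when $C_2$ is large.

Taking all $Z_k$ empty gives $|B_k|\geq u_k=\exp(-M_k+O(k\xi))$. For general $Z_k$, the closures of the $E_k$ are nested non-empty compact sets. A common point lies in $B$, because the $A_\q$ are open, and it lies in the interior of no $Z_k$. There are $\gamma=\Lambda\log2+O(\xi)$ and $\delta>0$ such that $\lambda^2u_{k-1}\geq\delta e^{-\gamma k}$ for all $k$. Lemma \ref{dimension} now gives the lower bound for $\dim B$.

\textit{Step 2. Upper bounds:} Call $\q$ \emph{low} if $d(\q)\leq\lambda^{-1/\alpha}$. By \eqref{H1}, the other vectors of any given level have $\sum|A_\q|\leq\lambda^2$. Set $G_k=\T$ for $k\leq0$. For $k\geq1$, obtain $G_k$ from $G_{k-1}$ by deleting every cell of generation $k+b$ that is contained in $A_\q$ for some low $\q$ of level $k$. Then $B_k\subseteq G_k$.

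Fix $k$. For a line $L$, let $f_L$ be the indicator function of the union of the disjoint sets $\tilde A_\q\cap A_\q^-$, over the low $\q\in L$ of level $k$. By \eqref{H2} and \eqref{flat}, the $f_L$ form a $(k,b_1)$-system with $b\leq b_1\ll b$. Its mass is at least $\mu_k-O(\lambda^2)$.

Put $D=b+C_0b_1$. Let $H_L$ be the indicator function of the union of the $A_\q$, over the low $\q\in L$ with $k-D<\ell(\q)\leq k$. By \eqref{frames}, \eqref{H2} and \eqref{flat}, the functions $H_L+Df_L$ form a $(k,b_2)$-system with $b_1\leq b_2\ll b$. Its mass is at most $2D\lambda$. Put $D'=b+C_0b_2$, so that $D\leq D'\ll b$.

On $G_{k-D}$ we have
\begin{equation}\label{bonferroni}
\one_{G_{k-1}\setminus G_k}\geq\sum_Lf_L\Big(1-\sum_{L'\neq L}H_{L'}\Big).
\end{equation}
Indeed, the right-hand side is positive at $\x$ only if $f_L(\x)=1$ for some $L$ and $H_{L'}(\x)=0$ for all $L'\neq L$, and then it equals $1$. In that case $\x$ lies in no $A_\rr$ with $\rr$ low and $k-D<\ell(\rr)<k$, so $\x\in G_{k-1}$. Also $\x\in A_\q^-$ for a low $\q$ of level $k$, so $\x\notin G_k$.

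By Lemma \ref{prune}, choose a $(k-D'+b,b)$-thick set $E''\subseteq G_{k-D'}$, and then a $(k-D+b,b)$-thick set $E'\subseteq G_{k-D}\cap E''$, such that
$$|G_{k-D}\setminus E'|\leq2\lambda^2R,\qquad\text{where }R=\sum_{i\geq0}2^{-\varepsilon i}|G_{k-D'-i}| .$$
By \eqref{second}, applied to the second system and $E''$,
$$\sum_{L\neq L'}\int_{E'}f_LH_{L'}\leq\frac1D\sum_{L\neq L'}\int_{E''}(H_L+Df_L)(H_{L'}+Df_{L'})\ll\lambda^2bR .$$
Integrate \eqref{bonferroni} over $E'$, and apply \eqref{first} to the first system and $E'$. Since $G_{k-1}\subseteq G_{k-D}$, we obtain
$$|G_k|\leq(1-\mu_k)|G_{k-1}|+O(\lambda^2bR).$$
Let $u'_k=\prod_{j=1}^k(1-\mu_j+\theta)$, with $u'_k=1$ for $k\leq0$. If $|G_j|\leq u'_j$ for all $j<k$, then $R\ll u'_{k-1}$, because $u'_{k-i}\leq e^{2\lambda i}u'_{k-1}$ and $\lambda D'\ll1$. For large $C_2$, induction therefore gives
$$|B_k|\leq|G_k|\leq u'_k\leq\exp(-M_k+k\theta).$$

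Finally, $B\subseteq G_k$, and $G_k$ is a union of $|G_k|2^{nm\sigma_+(k+b)}$ cubes of side $2^{-\sigma_+(k+b)}$. Letting $k\to\infty$ along a sequence that realizes $\Lambda$ gives the upper bound for $\dim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take all $\sigma_i=1$ and $\alpha=1/(2(n+m))$. There are $\ll(q/g)^{n-1}$ vectors of norm $q$ with greatest common divisor $g$. Hence
$$\sum_{|\q|=q}d(\q)^\alpha\ll\sum_{g\mid q}g^{1/2}(q/g)^{n-1}\ll\varrho(q)q^{n-1},$$
and \eqref{small} gives \eqref{H1} with $O(\lambda)$ in place of $\lambda$.

For \eqref{H2} we may assume $2^{-k}\leq\phi\leq1$. There are $\ll(\phi+1/q)q^{n-1}$ vectors of norm $q$ with $\angle_k(\q,\uu)\leq\phi$. So the norms $q\geq2^{\alpha k}$ contribute $\ll\lambda\phi^\alpha$. At level $k$ we have $\psi(q)<2^{1-k}q$, so the smaller norms contribute
$$\ll2^{\alpha(n+m)k-mk}\leq2^{-k/2}\leq2^{-k/4}\phi^\alpha .$$
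Thus \eqref{H2} holds for small $\lambda$ and large $k$, and Theorem \ref{thm5} applies. The last assertion follows from $\Lambda\ll\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
In each case we choose $\Psi$ depending on a small $c>0$. We check \eqref{H1} and \eqref{H2} for large $k$, with $\lambda\ll c$ and with $\alpha,\sigma_i$ independent of $c$, and we check that $\Lambda\gg c$. Theorem \ref{thm5} then shows that the codimension of $\mathscr B^\y_{n,m}(\Psi)$ is comparable to $c$. The lower limit in question is at least $c$ on this set, and the set contains every point at which the lower limit is infinite. So both assertions of the theorem follow. Implied constants may now also depend on $\cS$.

\subsection{Primes and powers}
Take all $\sigma_i=1$. Let $\Psi(\q)^m=c\,\pi_\cS(|\q|)^{-n}$ on $\cS^n$, and $\Psi=0$ elsewhere. Put $\beta=1/2$ for the primes and $\beta=1/a$ for the $a$-th powers, and let $\alpha=\beta/(n+2)$. For $1\leq H\leq N$ and large $N$, any interval of length $H$ contains
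\begin{equation}\label{interval}
\ll(H/N)^\beta\pi_\cS(N)
\end{equation}
elements of $\cS$. This is clear for powers. For primes it follows from the Brun--Titchmarsh bound $O(H/\log2H)$ and Chebyshev's estimate.

Let $k$ be large, and let $N$ be the largest norm of a vector of level $k$, if there is one. The quantity $|\q|/\Psi(\q)$ at least doubles when $|\q|$ does. So every $\q$ of level $k$ has $|\q|>N/2$ and $|A_\q|\ll c\,\pi_\cS(N)^{-n}$. Also $N\geq2^{k/(n+2)}$.

For powers, $\gcd(\q)$ has the form $g^a$, and this value occurs for at most $\pi_\cS(N)^ng^{-n}$ vectors of norm at most $N$. These have $d(\q)^\alpha\ll g^{1/4}$. For primes, $\gcd(\q)>1$ only for the $\pi_\cS(N)$ constant vectors, and these have $d(\q)^\alpha\ll N^{1/8}$. In both cases \eqref{H1} holds with $\lambda\ll c$.

For \eqref{H2}, let $2^{-k}\leq\phi\leq1$ and $|\uu|=|u_i|$, and choose $l\neq i$. If $\angle_k(\q,\uu)\leq\phi$, then $|q_l-q_iu_l/u_i|\ll\phi N$. By \eqref{interval}, the sum in \eqref{H2} is $\ll c(\phi+1/N)^\beta\ll c\phi^\alpha$, as required.

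Finally, the primitive vectors of $\cS^n$ are pairwise non-parallel, and $\gg\pi_\cS(Q)^n$ of them have norm at most $Q$ when $Q$ is large. By partial summation their sets $A_\q$ have total measure $\gg c\log Q$. Their levels are $O(\log Q)$ for large $Q$, so $\Lambda\gg c$. This proves (i). \qed

\subsection{Polynomials}
Take $m=1$, $\sigma_i=a_i+1$, $a=a_2-a_1$ and $\alpha=1/(2a)$. Let $\Psi$ be supported on the vectors $\q_N=(N^{a_1},\dots,N^{a_n})$, with $\Psi(\q_N)=c/N$ and target $y_N$. These vectors are pairwise non-parallel, so all ranks equal $1$. With $\kappa=c^{1/\sigma_1}\geq c$, we have
$$\ell(\q_N)=k\quad\Longleftrightarrow\quad\kappa/2<N2^{-k}\leq\kappa .$$
Hence \eqref{H1} holds with $\lambda\ll c$, and $\Lambda\gg c$.

Put $z=N2^{-k}$. The vector $\q_N^{(k)}$ is proportional to $(1,z^a,\dots,z^{a_n-a_1})$, whose entries are at most $1$. If two vectors of level $k$ are within $\phi$ of $\uu$, their parameters therefore satisfy $|z^a-z'^a|\ll\phi$, and so $|z-z'|\ll\phi\kappa^{1-a}$. For $\phi\geq2^{-k}$, the sum in \eqref{H2} thus has $\ll2^k\phi\kappa^{1-a}$ terms, each of size $\ll c/(\kappa2^k)$. Together with \eqref{H1}, this shows that the sum is
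$$\ll c\min(1,\phi\kappa^{-a})\leq c(\phi c^{-a})^\alpha=c^{1/2}\phi^\alpha .$$
So \eqref{H2} holds for small $c$. This proves (ii). \qed

\section{Proof of Theorem \ref{thm3}}
Here $n=1$ and $\sigma_1=1$. We use the following estimate.

\begin{lemma}[Bondarenko and Seip \cite{BS15}]\label{gcd}
There is an absolute constant $C$ such that, for large $N$ and any distinct positive integers $q_1,\dots,q_N$,
$$\sum_{i,l=1}^N\frac{\gcd(q_i,q_l)}{\sqrt{q_iq_l}}\ll N\exp\bigg(C\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\bigg).$$
\end{lemma}

We only need that the right-hand side is $Ne^{o(\sqrt{\log N})}$.

\begin{lemma}\label{variance}
Let $\psi$ be as in Theorem \ref{thm3}. Let $f_q$ be the indicator function of $\{\x:\|q\x-\y_q\|<2\psi(|q|)\}$, and put $F=\sum_{\ell(q)=k}f_q$, $W=\int F$ and $j=\lceil\sqrt k\rceil$. Then, for large $k$,
$$\Big(\int(P_{k-j}F-W)^2\Big)^{1/2}\leq2^{-\sqrt k/3}.$$
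\end{lemma}
\begin{proof}
For large $k$, every $q$ of level $k$ has $\psi(|q|)\leq\frac14$ and $|q|<2^k$. Split these $q$ into at most $2k$ classes, according to their sign and the dyadic range of $|q|$. In one class we have $|q|\asymp Q$ and $\psi(|q|)\asymp\rho$, where $\rho=2^{-k}Q$.

The function $P_{k-j}f_q$ is a product of $m$ functions of one variable. Each has mean $4\psi(|q|)$ and spectrum in $q\Z$. Its Fourier coefficient at $hq\neq0$ is $\ll\rho\min(1,H/|h|)$, where $H=2^{-j}/\rho$. Let $q,r$ be in the class and $g=\gcd(q,r)$. The common frequencies are the multiples of $qr/g$. So the covariance of two corresponding factors is
$$\ll\rho^2\sum_{t\geq1}\min\Big(1,\frac{Hg}{tQ}\Big)^2\ll\frac{\rho^2Hg}{Q}=\frac{2^{-j}\rho g}{Q}.$$
In particular, the integral of their product is $O(\rho)$. It follows that the covariance of $P_{k-j}f_q$ and $P_{k-j}f_r$ is $\ll2^{-j}\rho^mg/Q$. The class has at most $2^k$ elements, and by hypothesis it has $O(\rho^{-m})$ elements. By Lemma \ref{gcd}, the sum over the class has variance at most $2^{-j}e^{o(\sqrt k)}$. Summing the standard deviations over the classes proves the lemma.
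\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\gamma>0$ and let $k_0$ be large. Let the sets $Z_k$ be as in Lemma \ref{dimension}, with $b=0$ and with $\delta\leq1$ so small that $Z_k$ must be empty for $k<k_0$. Set $E_k=\T$ for $k<k_0$. For $k\geq k_0$, obtain $E_k$ from $E_{k-1}$ by deleting $Z_k$ and every cell of generation $k$ that meets some $A_q$ of level $k$. We claim that
$$|E_k|\geq\Big(1-\frac1{100\sqrt k}\Big)|E_{k-1}| .$$

Assume this for all smaller indices, and use the notation of Lemma \ref{variance}. Then $|E_{k-1}|\geq e^{-\sqrt k/25}$ and $|E_{k-j}|\leq2|E_{k-1}|$. We have $F\geq1$ on every cell of generation $k$ that meets some $A_q$ of level $k$. Since $E_{k-j}$ is a union of cells of generation $k-j$, we also have $\one_{E_{k-j}}\leq2^mP_{k-j}\one_{E_{k-j}}$. Hence
$$|E_{k-1}\setminus E_k|\leq|Z_k|+2^m\int_{E_{k-j}}P_{k-j}F\leq e^{-\gamma k}+2^m\big(2W|E_{k-1}|+2^{-\sqrt k/3}\big).$$
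As $W\ll c_m/\sqrt k$, the claim follows when $c_m$ is small and $k_0$ is large.

A common point of the closures of the $E_k$ lies in $\mathscr B^\y_{1,m}(\psi)$ and in the interior of no $Z_k$. Lemma \ref{dimension} gives $\dim\mathscr B^\y_{1,m}(\psi)\geq m-\gamma/\log2$, and we let $\gamma\to0$.

For the last assertion take $m=1$. For large $N$ put $\psi(|P(N)|)=c/(N\sqrt{\log N})$ and give $P(N)$ the target $y_N$. Let $\psi=0$ elsewhere. For large $k$, the $N$ of level $k$ lie within a factor $2$ of each other and have $\log N\asymp_Pk$. The sum in the hypothesis is therefore $O_P(c/\sqrt k)$, and it suffices to take $c$ small.
\end{proof}

\end{document}
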